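\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Toric singularities through a Rees algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kato proved that log regularity passes to closures of strata and to generizations, and Thompson removed the hypothesis that the monoids be saturated. We give a short proof of Thompson's theorem by degenerating the local ring to a monoid algebra. The proof is the same in every characteristic and needs no completion, no flatness criterion and no induction.
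\end{abstract}

\tableofcontents

\section*{Conventions and Notation}

Rings are commutative with identity. Monoids are commutative and cancellative, and are written additively. Log structures live on the Zariski site; see \cite{Ka89,Og} for the basic notions.

\begin{list}{}{\setlength{\leftmargin}{0.8in}\setlength{\labelwidth}{0.7in}}
\item[$P^*$, $P^+$\hfill] the units and the nonunits of a monoid $P$.
\item[$\overline{P}$\hfill] the quotient $P/P^*$. We call $P$ \emph{sharp} if $P^*=0$.
\item[$P^{gp}$\hfill] the group of differences. We call $P$ \emph{torsion-free} if $P^{gp}$ is.
\item[$\rank P$\hfill] the rank of $P^{gp}$.
\item[$\dim P_{\p}$\hfill] the largest length of a chain of primes of $P$ inside the prime $\p$. The empty set counts as a prime.
\item[{$R[P]$}\hfill] the monoid algebra, with basis $(t^p)_{p\in P}$. Its completion along the ideal generated by $P^+$ is $R[[P]]$.
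\item[$(K)$\hfill] the ideal generated by $\beta(K)$, for a subset $K\subseteq P$ and a homomorphism $\beta$ from $P$ to the multiplicative monoid of a ring $A$. We call $\beta$ \emph{local} if $\beta^{-1}(A^*)=P^*$.
\end{list}

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

An affine toric variety $\Spec k[P]$ is a union of torus orbits, one for each face of $P$. Every orbit is regular, its closure is again toric, and its codimension is the corank of the face. None of this requires $P$ to be saturated.

Kato \cite{Ka94} found a condition that produces the same picture without a base field. A local homomorphism from a sharp finitely generated monoid $P$ to a Noetherian local ring $A$ is log regular if $A/(P^+)$ is regular and $\dim A=\dim A/(P^+)+\rank P$. This condition concerns only the closed point. The localization theorem says that it propagates: each prime $\p$ of $P$ generates a prime of $A$ of the expected height, the quotient $A/(\p)$ is log regular, and so is every localization of $A$. Kato proved this for saturated monoids \cite[(7.1)--(7.3)]{Ka94}. The extension to monoids that need not be saturated is the main result of Thompson \cite[3.11--3.13]{Th}.

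Thompson first presents the completion of $A$ as a quotient of a completed monoid algebra, treating equal and mixed characteristic separately. He then follows Kato's induction down to monoids of rank one, where he supplies a descent argument \cite[Lemma~3.10]{Th}. Book-length treatments of log regularity are in Gabber and Ramero \cite[\S12.5]{GR} and Ogus \cite[III.1.11]{Og}. Conde-Lago and Majadas \cite{CM} characterize it by the log cotangent complex, and Lodh \cite{Lo} studies it within Gabber's theory of t-flatness. The proofs of the localization theorem known to us all pass through the presentation of the completion.

In Section~\ref{S:regularity} we prove the localization theorem (Theorem~\ref{T:main}) without that presentation. Torsion-freeness is needed only at the given point, whereas \cite{Th} assumes it at every point. The work is done in Section~\ref{S:weights}. A positive weight on $P$ filters $A$, and a dimension count in the extended Rees algebra shows that the associated graded ring is $(A/(P^+))[P]$. This holds for \emph{every} weight, so we may choose the weight to suit the problem. A weight that is large away from a face describes $A/(\p)$. A weight coming from a discrete valuation specializes a given point of the open stratum into the torus of the special fiber, where regularity is visible. Section~\ref{S:prelim} lists the textbook facts we use.

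The last subsection is not needed for the main theorem. It recovers the presentation of the completion and the characterization by t-flatness from the same count.

Several ingredients have earlier sources. The associated graded ring of a log regular ring appears in \cite[(6.1)]{Ka94} and \cite[III.1.11]{Og}, and Thompson filters by weights in \cite[Theorem~2.6]{Th}. He obtains the graded ring from the completion, while we obtain it directly from the definition. Our count imitates the classical theorems on $\dim\gr A$ and on the graded ring of a regular local ring \cite[Theorems~15.7 and~14.4]{Ma}. Toric degeneration along a valuation is a theme of Teissier \cite{Te}. Finally, reading a homomorphism $P\to\N$ off a discrete valuation is an old device. As we remember it, it lies behind the reduction to rank one in the proofs of Kato and of Gabber and Ramero, and we claim no credit for it.

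\section{Preliminaries}\label{S:prelim}

\subsection{Charts}\label{S:charts}

Let $(X,\M)$ be a fine log scheme and let $x\in X$. Put $A=\O_{X,x}$ and $P=\overline{\M}_x$, and suppose $P$ is torsion-free. Then $P^{gp}$ is free, so $\M_x^{gp}\to P^{gp}$ has a section. The kernel $A^*$ lies in $\M_x$, so the section carries $P$ into $\M_x$. We obtain a decomposition $\M_x=A^*\oplus P$ and a local homomorphism $\beta:P\to A$.

Let $y$ be the generization of $x$ given by a prime $\q\subset A$. Put $\p=\beta^{-1}(\q)$ and $F=P\setminus\p$. The stalk of $\overline{\M}$ at a point is the quotient of any chart by the elements that are invertible at that point. Applying this at $x$ and at $y$ gives $\overline{\M}_y=P/F$. Hence
\begin{equation}\label{E:stalk}
(\M_y^+)=(\p)A_{\q},\qquad \overline{\M}_y^{gp}=P^{gp}/F^{gp}.
\end{equation}

\subsection{Affine Semigroups}

An \emph{affine semigroup} is a sharp, finitely generated, torsion-free monoid. Its \emph{faces} are the complements of its primes. They are again affine semigroups, and they correspond to the faces of the rational polyhedral cone it spans. We use two standard facts about a face $F$ of an affine semigroup $P$ of rank $d$; see \cite[\S1.2]{Fu} and \cite[I.1.4, I.2]{Og}.
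\begin{itemize}
\item[(F1)] There is a homomorphism $w:P\to\N$ with $w^{-1}(0)=F$.
\item[(F2)] Every maximal chain of faces has the form $0=F_0\subsetneq\dots\subsetneq F_d=P$ with $\rank F_i=i$. In particular, $\dim P_{\p}=d-\rank F$ for $\p=P\setminus F$.
\end{itemize}

\subsection{Noetherian Rings}

Besides Krull's principal ideal and intersection theorems, we use the following facts. All rings in the list are Noetherian.
\begin{itemize}
\item[(R1)] If $P$ is an affine semigroup, then $\dim R[P]\leq\dim R+\rank P$, because the fibers of $R\to R[P]$ have dimension $\rank P$ \cite[Theorem~15.1]{Ma}. If $R$ is a domain, so is $R[P]$, being a subring of a Laurent polynomial ring.
\item[(R2)] A regular local ring is a domain. Localizations of it, and of polynomial rings over it, at primes are regular \cite[Theorems~14.3, 19.3, 19.5]{Ma}.
\item[(R3)] A local ring $B$ is regular if $B/uB$ is regular for some nonzero-divisor $u$ in its maximal ideal (lift a regular system of parameters and adjoin $u$). It is also regular if it has a flat local homomorphism to a regular local ring \cite[Theorem~23.7]{Ma}.
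\item[(R4)] Every local domain has an injective local homomorphism to a discrete valuation ring \cite[7.1.7]{EGA}. (For a field $k$, take $k[[\pi]]$.)
\end{itemize}
Serre's theorem on localization, contained in (R2), is the case of Theorem~\ref{T:main} in which the log structure is trivial.

\section{Weight Filtrations}\label{S:weights}

Throughout this section, $(A,\m)$ is a Noetherian local ring, $P$ is an affine semigroup of rank $d$, and $\beta:P\to A$ is a local homomorphism. We put $R=A/(P^+)$.

\subsection{The Rees Algebra of a Weight}

\begin{defn}
A \emph{weight} is a homomorphism $v:P\to\N$ with $v^{-1}(0)=\{0\}$. For $n\in\Z$, let $I_n=I_n^v$ be the ideal of $A$ generated by the $\beta(p)$ with $v(p)\geq n$.
\end{defn}

Weights exist by (F1). We have $I_n=A$ for $n\leq0$, $I_1=(P^+)$, and $I_mI_n\subseteq I_{m+n}$. If $c\geq1$ bounds $v$ on a finite set of generators of $P$, then $I_{cn}\subseteq\m^n$ for $n\geq 0$. So $\bigcap_nI_n=0$.

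The extended Rees algebra of $v$ is
\[
S=\bigoplus_{n\in\Z}I_nu^{-n}\subseteq A[u,u^{-1}].
\]
It is generated over $A$ by $u$ and the elements $z^p=\beta(p)u^{-v(p)}$. Since $z^{p+q}=z^pz^q$, finitely many of these suffice, and $S$ is Noetherian. The element $u$ is a nonzero-divisor, and
\[
S[u^{-1}]=A[u,u^{-1}],\qquad S/uS=\bigoplus_{n\geq0}I_n/I_{n+1}=:\gr_vA.
\]
Give $t^p$ the degree $v(p)$. Then there is a surjection of graded $R$-algebras
\[
\mu_v:R[P]\to\gr_vA,\qquad t^p\mapsto z^p\bmod u.
\]
For a prime $\q\subset A$, put $\q^*=S\cap\q A[u,u^{-1}]$. This is a graded prime of $S$ that does not contain $u$, and its part of degree zero is $\q$.

\begin{prop}\label{P:count}
We have $\dim A\leq\dim R+d$. If equality holds and $R$ is a domain, then $\mu_v$ is an isomorphism for every weight $v$.
\end{prop}

\begin{proof}
Fix a weight $v$. The graded ideal $\m^*+uS$ has degree zero part $\m+I_1=\m$, so it lies in a prime $\mathfrak M$ of $S$. A chain of primes $\q_0\subsetneq\dots\subsetneq\m$ of $A$ gives the longer chain $\q_0^*\subsetneq\dots\subsetneq\m^*\subsetneq\mathfrak M$. Thus $\hgt\mathfrak M\geq\dim A+1$. The principal ideal theorem, the surjectivity of $\mu_v$, and (R1) now give
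\[
\dim A\leq\dim S/uS\leq\dim R[P]\leq\dim R+d.
\]
If the two ends are equal and $R$ is a domain, then $R[P]$ is a domain of finite dimension and its quotient $S/uS$ has the same dimension. So $\ker\mu_v=0$.
\end{proof}

\subsection{Weights Adapted to a Face}

\begin{prop}\label{P:face}
Suppose $R$ is a domain and $\mu_v$ is an isomorphism for every weight $v$. Let $\p$ be a prime of $P$ and let $F=P\setminus\p$. Then $(\p)$ is prime, and
\[
\hgt(\p)=d-\rank F,\qquad \dim A/(\p)=\dim R+\rank F.
\]
\end{prop}

\begin{proof}
Put $B=A/(\p)$. The homomorphism $F\to B$ is local and $B/(F^+)=R$. Fix a weight $v$ on $P$; it restricts to a weight on $F$. We claim that $R[F]\to\gr_vB$ is an isomorphism.

Fix $n\geq0$, choose $w$ as in (F1), and consider the weight $v'=v+(n+1)w$. It agrees with $v$ on $F$ and exceeds $n$ on $\p$. Therefore
\[
I_n^{v'}=I_n^v+(\p),\qquad I_{n+1}^{v'}=I_{n+1}^v+(\p),
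\]
and the elements of $P$ with $v'=n$ are the elements of $F$ with $v=n$. So the degree $n$ part of $R[F]\to\gr_vB$ is the degree $n$ part of $\mu_{v'}$. This proves the claim.

Thus $\gr_vB$ is a domain. The filtration of $B$ is separated, so $B$ is a domain too. Moreover, $\beta(f)$ is nonzero in $B$ for $f\in F$, since $t^f\neq0$. Hence $(\p)$ is prime and $\beta^{-1}((\p))=\p$.

This applies to every prime of $P$. By (F2), a maximal chain of faces through $F$ therefore gives a strict chain of primes of length $d$ in $A$, ending at $(P^+)$. Continue it by a chain of length $\dim R$ in $R$. The prime $(\p)$ cuts the result into pieces of lengths $d-\rank F$ and $\dim R+\rank F$. These are lower bounds for $\hgt(\p)$ and $\dim A/(\p)$. Both are attained, because $\hgt(\p)+\dim A/(\p)\leq\dim A\leq\dim R+d$.
\end{proof}

\subsection{Weights Adapted to a Point}

\begin{prop}\label{P:point}
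Suppose $R$ is regular and $\dim A=\dim R+d$. If $\q\subset A$ is a prime with $\beta^{-1}(\q)=\emptyset$, then $A_{\q}$ is regular.
\end{prop}

\begin{proof}
By (R4), there is a local homomorphism $\varphi:A\to V$ with kernel $\q$, where $V$ is a discrete valuation ring. Let $\pi$ be a uniformizer and put
\[
v(p)=\ord_V\varphi(\beta(p)).
\]
This number is finite because $\beta(p)\notin\q$, and it is positive for $p\neq0$ because $\beta$ and $\varphi$ are local. So $v$ is a weight. Let $S$ be its Rees algebra.

Extend $\varphi$ to $A[u,u^{-1}]\to V[\pi^{-1}]$ by $u\mapsto\pi$. By the choice of $v$, every $z^p$ maps to a unit of $V$. Hence $S$ maps into $V$. The inverse image $\mathfrak N\subset S$ of $\pi V$ is a prime that contains $u$ and $\q^*$, and contains no $z^p$.

By Proposition~\ref{P:count}, $S_{\mathfrak N}/uS_{\mathfrak N}$ is the localization of $R[P]$ at a prime containing no $t^p$. It is thus a localization of the Laurent polynomial ring $R[P^{gp}]$, and so it is regular. By (R3), $S_{\mathfrak N}$ is regular, and by (R2) so is its localization $S_{\q^*}$. Since $u\notin\q^*$, we have $S_{\q^*}=A[u]_{\q A[u]}$. This ring is flat and local over $A_{\q}$, so $A_{\q}$ is regular.
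\end{proof}

\section{Log Regularity}\label{S:regularity}

In this section, $(X,\M)$ is a fine log scheme with $X$ locally Noetherian. Thompson's standing hypothesis is that, in addition, every stalk of $\overline{\M}$ is torsion-free. He calls such log schemes \emph{toroidal}.

\subsection{The Definition}

\begin{defn}
We say $(X,\M)$ is \emph{log regular at $x$} if $\O_{X,x}/(\M_x^+)$ is regular and
\[
\dim\O_{X,x}=\dim\O_{X,x}/(\M_x^+)+\rank\overline{\M}_x.
\]
\end{defn}

One inequality always holds. This is known \cite[(2.3)]{Ka94}, \cite[6.4.27]{GR}, and it also follows from our count.

\begin{lemma}\label{L:inequality}
For every $y\in X$, $\dim\O_{X,y}\leq\dim\O_{X,y}/(\M_y^+)+\rank\overline{\M}_y$.
\end{lemma}

\begin{proof}
Let $N\geq1$ kill the torsion of $\overline{\M}_y^{gp}$. Then $Q=\{Np\mid p\in\overline{\M}_y\}$ is an affine semigroup of the same rank as $\overline{\M}_y$. Lifting the free group $Q^{gp}$ to $\M_y^{gp}$ gives a local homomorphism $Q\to\O_{X,y}$. The ideals $(Q^+)$ and $(\M_y^+)$ have the same radical, so Proposition~\ref{P:count} gives the inequality.
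\end{proof}

\subsection{Localization}

\begin{thm}\label{T:main}
\emph{\cite[3.11--3.13]{Th}} Suppose $(X,\M)$ is log regular at $x$ and $\overline{\M}_x$ is torsion-free.
\begin{enumerate}
\item For every prime $\p$ of $\M_x$, the ideal $(\p)\subset\O_{X,x}$ is prime of height $\dim(\M_x)_{\p}$.
\item For every such $\p$, let $X'=\Spec\O_{X,x}/(\p)$ and let $\M'$ be the log structure associated to $\M_x\setminus\p\to\O_{X,x}/(\p)$. Then $(X',\M')$ is log regular at $x$.
\item $(X,\M)$ is log regular at every point $y$ with $x\in\overline{\{y\}}$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\beta:P\to A$ as in \S\ref{S:charts}, and identify the primes of $\M_x=A^*\oplus P$ with those of $P$. The ring $R=A/(P^+)$ is regular, hence a domain. By Proposition~\ref{P:count}, the hypotheses of Proposition~\ref{P:face} hold.

(1) This is Proposition~\ref{P:face} together with (F2).

(2) Put $F=P\setminus\p$ and $B=A/(\p)$. The log structure $\M'$ is associated to the local homomorphism $F\to B$, so $\overline{\M'}_x=F$. The ring $B/(F^+)=R$ is regular, and $\dim B=\dim R+\rank F$ by Proposition~\ref{P:face}.

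(3) Let $\q\subset A$ correspond to $y$, let $\p=\beta^{-1}(\q)$, and define $F$ and $B$ as in (2). By \eqref{E:stalk}, $\O_{X,y}/(\M_y^+)=B_{\q}$. No element of $F$ maps into $\q B$. By (2), Proposition~\ref{P:point} applies to $F\to B$, and it shows that $B_{\q}$ is regular. Finally, (1) and \eqref{E:stalk} give
\[
\dim A_{\q}\geq\dim B_{\q}+\hgt(\p)=\dim B_{\q}+\rank\overline{\M}_y,
\]
and Lemma~\ref{L:inequality} is the opposite inequality.
\end{proof}

\begin{rmk}
If $(X,\M)$ is toroidal, so is $(X',\M')$. Indeed, for $y\in X'$ the elements of $P$ invertible at $y$ form a face $G\subseteq F$, and $\overline{\M'}_y^{gp}=F^{gp}/G^{gp}$ is a subgroup of $\overline{\M}_y^{gp}=P^{gp}/G^{gp}$.
\end{rmk}

\begin{rmk}
Torsion at $x$ itself cannot be allowed. Let $k$ have characteristic $2$, and let $P=\langle a,b\mid2a=2b\rangle$, a monoid considered in \cite{Th}. Then $k[P]=k[s,t]/(s-t)^2$ satisfies both conditions of the definition at the origin. At the generic point, the log structure is trivial and the local ring is not reduced.
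\end{rmk}

\subsection{Completions and t-Flatness}

We close with two further consequences of Proposition~\ref{P:count}. Suppose $P=\overline{\M}_x$ is torsion-free, take $\beta:P\to A$ as in \S\ref{S:charts}, and assume that $R=A/(P^+)$ is regular.

Lift a regular system of parameters of $R$ to $f_1,\dots,f_e\in A$, and use these elements to extend $\beta$ to $Q=P\oplus\N^e$. Then $(Q^+)=\m$, and log regularity at $x$ means $\dim A=\rank Q$. Put $k=A/\m$. If $A$ contains a field, let $\Lambda$ be a coefficient field of $\widehat A$. Otherwise, let $\Lambda$ be a complete discrete valuation ring with uniformizer $\ell=\operatorname{char}k$, equipped with a local homomorphism to $\widehat A$ that identifies the residue fields. In both cases we have a surjection $\psi:\Lambda[[Q]]\to\widehat A$.

\begin{cor}
\emph{\cite[Theorem~3.5]{Th}} $(X,\M)$ is log regular at $x$ if and only if $\ker\psi=(\theta)$, where $\theta=0$ in the first case and $\theta\equiv\ell\bmod(Q^+)$ in the second.
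\end{cor}

\begin{proof}
The kernel always contains such a $\theta$, because $\psi$ maps $(Q^+)$ onto $\m\widehat A$. The local ring $C=\Lambda[[Q]]/(\theta)$ has maximal ideal $(Q^+)$. So a weight $v$ on $Q$ gives surjections
\[
k[Q]\to\gr_vC\to\gr_v\widehat A.
\]
If $\dim A=\rank Q$, the composite is injective by Proposition~\ref{P:count}, and hence so is the second map. The filtration of $C$ is separated, so $C\to\widehat A$ is injective.

Conversely, suppose $C\cong\widehat A$. Since $\dim\Lambda[[Q]]=\dim\Lambda+\rank Q$, we get $\dim A\geq\rank Q$. Proposition~\ref{P:count} gives equality.
\end{proof}

For an ideal $J\subseteq P$, let $\Z[J]\subseteq\Z[P]$ be the span of the $t^p$ with $p\in J$. Following Gabber, $A$ is \emph{t-flat} if $\Z[J]\otimes_{\Z[P]}A\to A$ is injective for every $J$.

\begin{cor}
\emph{\cite[Proposition~3.7]{Th}} With $R$ regular as above, $(X,\M)$ is log regular at $x$ if and only if $A$ is t-flat.
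\end{cor}

\begin{proof}
Suppose $A$ is t-flat, let $v$ be any weight on $P$, and put $K_n=\{p\mid v(p)\geq n\}$. Then $I_n=\Z[K_n]\otimes_{\Z[P]}A$, so
\[
I_n/I_{n+1}=(\Z[K_n]/\Z[K_{n+1}])\otimes_{\Z[P]}A=\bigoplus_{v(p)=n}Rt^p.
\]
Thus every $\mu_v$ is an isomorphism. Proposition~\ref{P:face} with $\p=\emptyset$ gives $\dim A=\dim R+\rank P$.

Conversely, suppose $(X,\M)$ is log regular at $x$, and fix $v$ and $J$. Let $E=\Z[J]\otimes_{\Z[P]}A$, a finitely generated $A$-module. Let $E_n$ be the submodule generated by the $t^p\otimes1$ with $p\in J\cap K_n$. Then $E_n/E_{n+1}$ is an $R$-module generated by the $t^p\otimes1$ with $p\in J$ and $v(p)=n$. By Proposition~\ref{P:count}, their images in $I_n/I_{n+1}$ are linearly independent over $R$. So each map $E_n/E_{n+1}\to I_n/I_{n+1}$ is injective, and the kernel of $E\to A$ lies in $\bigcap_nE_n$. If $c\geq1$ bounds $v$ on finite generating sets of $P$ and of $J$, then $E_{c(n+1)}\subseteq\m^nE$. Hence $\bigcap_nE_n=0$.
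\end{proof}

\end{document}
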